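\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\act}{\triangleleft}

\begin{document}

\title[Coproduct formula via an extra node]{The coproduct formula for quantum groups\\ of types $C$ and $D$ via an extra node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37; Secondary 16T05.}
\keywords{Quantum group, coproduct, adjoint action.}

\begin{abstract}
We give a short proof of Kharchenko's coproduct formula for the multiparameter quantum groups $U_q(\mathfrak{sp}_{2n})$ and $U_q(\mathfrak{so}_{2n})$. Once a node is added to the Dynkin diagram, the formula becomes an instance of coassociativity. The proof covers both series together, and roots of unity need no separate treatment.
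\end{abstract}
\maketitle

\section{Introduction}

This note gives a new proof of the formula
\begin{equation}\label{main}
\begin{split}
\Delta(u[k,m])={}&u[k,m]\otimes 1+g_{km}\otimes u[k,m]\\
&+\sum_{i=k}^{m-1}\tau_i(1-q^{-1})\,g_{ki}\,u[i+1,m]\otimes u[k,i],
\end{split}
\end{equation}
found by V.K. Kharchenko \cite[Theorems 5.1 and 9.1]{Kh} for the quantum Borel algebras of types $C_n$ and $D_n$. Here the $u[k,m]$, $1\le k\le m<2n$, are iterated skew brackets of the generators, the $g_{ki}$ are group-like, and $\tau_i=1$ apart from the few cases listed in Theorem \ref{thm}. The formula is of interest because PBW generators can be chosen among the $u[k,m]$ \cite[Propositions 4.1 and 7.1]{Kh}. We neither use nor reprove that fact.

Related formulas are known in type $A_n$ (see the references in \cite{Kh}), in type $B_n$ \cite{Kh11}, and in type $G_2$ \cite{KV}. Coproducts of root vectors for general convex orders are studied in \cite{CHP}. The proof of \eqref{main} in \cite{Kh} treats the two series separately. It rearranges brackets, expands each $u[k,m]$ in the shuffle algebra, and then evaluates the resulting products of parameters. At roots of unity the shuffle representation has a kernel, and results on Nichols algebras are needed to control it.

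The work closest to ours in spirit is that of U. Kr\"ahmer \cite{Kr}. For one complex parameter that is not a root of unity, he relates root vectors of the classical series, up to scalars, to entries of the $L$-matrix of \cite{FRT}, and so obtains their coproducts. His argument uses the $R$-matrix and the Levendorskii--Soibelman relations. K.A. Dancer, M.D. Gould and J. Links \cite{DGL} compute the entries of the orthosymplectic $L$-matrix from the intertwining property of the $R$-matrix. The idea of viewing root vectors as entries of a multiplicative matrix comes from this line of work, and our recurrence \eqref{rec} is a form of that intertwining property. The idea that adding a node to the Dynkin diagram amounts to adjoining a module is due to S. Majid \cite{Maj} and M. Rosso \cite{Ros}.

We combine these ideas so that the matrix is obtained from the Serre relations alone. We adjoin a generator $x_0$ and show that its successive brackets $w_0,\dots,w_{2n-1}$ with the old generators follow the weight diagram of the vector representation (Lemma \ref{van}). The coefficients of the $\Delta(w_b)$ form a matrix that satisfies one recurrence and, by coassociativity, is multiplicative (Propositions \ref{mat} and \ref{mult}). The recurrence reproduces the definition of $u[k,m]$ (Proposition \ref{ident}), and \eqref{main} follows. No shuffle algebra, PBW theorem or $R$-matrix is involved. The only result we quote is that the Serre relations define a Hopf algebra.

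\section{Preliminaries}

\subsection{Skew brackets}
Fix a field $\mathbf k$, an Abelian group $G$, elements $g_1,\dots,g_n\in G$ and characters $\chi^1,\dots,\chi^n\colon G\to\mathbf k^*$. Put $p_{ij}=\chi^i(g_j)$. Let $G\langle X\rangle$ be the Hopf algebra generated by $\mathbf k[G]$ and $x_1,\dots,x_n$, with
\[
x_ig=\chi^i(g)gx_i,\qquad \Delta(g)=g\otimes g,\qquad \Delta(x_i)=x_i\otimes1+g_i\otimes x_i .
\]
We grade it by the degrees in the individual $x_i$, with $G$ in degree zero. Extending $x_i\mapsto g_i$ and $(x_i,x_j)\mapsto p_{ij}$ multiplicatively in the degrees, we get $g_u\in G$ and $p(u,v)\in\mathbf k^*$ for homogeneous $u,v$. Thus $ug_v=p(u,v)g_vu$. Put
\begin{gather*}
\beta(u,v)=p(u,v)p(v,u),\\
[u,v]=uv-p(u,v)vu,\qquad [\![u,v]\!]=uv-q^{-1}p(u,v)vu,
\end{gather*}
where $q\in\mathbf k^*$ is fixed. Expanding both sides shows that
\begin{equation}\label{jac}
[[u,v],w]=[u,[v,w]]\quad\text{whenever }[u,w]=0.
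\end{equation}

\begin{lemma}\label{del}
Let $u$ be homogeneous, and write $\Delta(u)=\sum c\otimes d$ with homogeneous $c,d$ whose degrees add up to that of $u$. For every generator $x$,
\[
\Delta([u,x])=\sum\bigl(cx-p(u,x)xc\bigr)\otimes d+\sum cg_x\otimes[d,x].
\]
\end{lemma}

\begin{proof}
We have $\Delta(ux)=\sum(cx\otimes d+cg_x\otimes dx)$ and $\Delta(xu)=\sum(xc\otimes d+g_xc\otimes xd)$. Moreover $p(u,x)g_xc=p(d,x)cg_x$.
\end{proof}

\subsection{Quantum Borel algebra}
Let $\varepsilon_1,\dots,\varepsilon_n$ be orthonormal, and let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$. Put $\alpha_n=2\varepsilon_n$ in case $C_n$ ($n\ge2$), and $\alpha_n=\varepsilon_{n-1}+\varepsilon_n$ in case $D_n$ ($n\ge3$). We write $\deg x_i=\alpha_i$ and assume
\[
p_{ii}=q^{(\alpha_i,\alpha_i)/2},\qquad p_{ij}p_{ji}=q^{(\alpha_i,\alpha_j)}.
\]
The algebra $H=U_q^+(\mathfrak g)$, where $\mathfrak g=\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$, is the quotient of $G\langle X\rangle$ by the Serre relations
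\[
[\dots[[x_i,x_j],x_j],\dots,x_j]=0,\qquad i\ne j,
\]
in which $x_j$ occurs $1-2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$ times. For any symmetrizable Cartan matrix the left-hand sides are skew-primitive \cite[Theorem 6.1]{Kh98}, so the quotient is a Hopf algebra. As a vector space, $H=\mathbf k[G]\otimes A$, where $A$ is the $\mathbf k$-algebra presented by the $x_i$ and the Serre relations.

We need the following instances of these relations, where $p=p(y,x)$. Distinct non-adjacent generators $x,y$ satisfy $yx=p\,xy$. Generators joined by a simple edge of the Dynkin diagram satisfy
\begin{equation}\label{S2}
yx^2-(1+q)p\,xyx+qp^2x^2y=0.
\end{equation}
In case $C_n$, the generators $x=x_{n-1}$, $y=x_n$ satisfy
\begin{equation}\label{S3}
yx^3-(1+q+q^2)\bigl(p\,xyx^2-qp^2x^2yx\bigr)-q^3p^3x^3y=0.
\end{equation}

As in \cite{Kh}, we assume that $q\ne-1$, and in case $C_n$ that $q^3\neq1$. The value $q=1$, allowed in case $D_n$, is trivial and is dealt with in the proof of Theorem \ref{thm}. Until then we assume $q\neq1$.

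\subsection{Weight diagram and bracketed words}
Put $\phi(i)=2n-i$, and $x_i=x_{\phi(i)}$ for $n<i<2n$. Consider the graph with vertices $0,1,\dots,2n-1$ and weights
\[
\mu_a=\varepsilon_{a+1}\quad(a<n),\qquad \mu_a=-\varepsilon_{\phi(a)}\quad(a\ge n).
\]
It has an \emph{$x_i$-arrow} $a\xrightarrow{x_i}b$ whenever $\mu_a-\mu_b=\alpha_i$. In case $C_n$ the graph is
\[
0\xrightarrow{x_1}1\xrightarrow{x_2}2\xrightarrow{x_3}\cdots\xrightarrow{x_{2n-1}}2n-1.
\]
In case $D_n$ the part between $n-2$ and $n+1$ is replaced by the two paths
\[
n-2\xrightarrow{x_{n-1}}n-1\xrightarrow{x_n}n+1,\qquad
n-2\xrightarrow{x_n}n\xrightarrow{x_{n+1}}n+1.
\]
In both cases a vertex $a$ meets at most one $x_i$-arrow, and
\begin{equation}\label{wt}
(\mu_a,\alpha_i)=\begin{cases}
(\alpha_i,\alpha_i)/2,&\text{if an $x_i$-arrow starts at }a,\\
-(\alpha_i,\alpha_i)/2,&\text{if an $x_i$-arrow ends at }a,\\
0,&\text{otherwise.}
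\end{cases}
\end{equation}

\begin{definition}\label{def}
For $1\le k\le m<2n$, let $u(k,m)$ be the word read along the path from $k-1$ to $m$. If there are two paths, we take the one through $n$. The path fails to exist only for $k=m=n$ in case $D_n$, and then we put $u(n,n)=x_n$.

Let $g_{km}=g_{u(k,m)}$ and $u(k,m)=z_1\cdots z_r$. If $r=1$, put $u[k,m]=z_1$. Otherwise put
\[
u[k,m]=\begin{cases}
[\dots[[z_1,z_2],z_3],\dots,z_r],&\text{if }m<\phi(k),\\
[\![u[k,m-1],x_m]\!],&\text{if }m=\phi(k),\\
[z_1,[z_2,\dots,[z_{r-1},z_r]\dots]],&\text{if }m>\phi(k).
\end{cases}
\]
\end{definition}

Explicitly, $u(k,m)=x_kx_{k+1}\cdots x_m$, except that in case $D_n$ the letter $x_{n-1}$ is omitted if $k<n\le m$, and $x_{n+1}$ is omitted if $k=n$. So $u[k,m]$ is the element called $v[k,m]$ in \cite{Kh} in case $C_n$, and $e[k,m]$ in case $D_n$.

\section{Relations in the extended algebra}

Let $\widehat G=G\times\langle g_0\rangle$ with $g_0$ of infinite order. Extend the characters by $\chi^1(g_0)=q^{-1}$ and $\chi^i(g_0)=1$ for $i>1$. Let $\chi^0$ be trivial on $G$, with $\chi^0(g_0)=q$. These data define a quantum Borel algebra $\widehat H$ of type $C_{n+1}$ or $D_{n+1}$, whose new generator $x_0$ is joined to $x_1$ by a simple edge. The substitution $x_0\mapsto0$ respects the Serre relations, so $A$ embeds in $\widehat H$. Hence $H$ is a Hopf subalgebra of $\widehat H$.

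The antipode $S$ is invertible, with $S^{-1}(x_i)=-x_ig_i^{-1}$. The adjoint action
\[
u\act h=\sum S^{-1}(h_{(2)})\,u\,h_{(1)}
\]
makes $\widehat H$ a right $H$-module, and $u\act x_i=ux_i-x_ig_i^{-1}ug_i=[u,x_i]$ for homogeneous $u$. Put
\[
w_0=x_0,\qquad w_b=x_0\act u(1,b)\quad(1\le b<2n),\qquad h_b=g_{w_b}.
\]
For every arrow $a\xrightarrow{x}b$ we have
\begin{equation}\label{arr}
[w_a,x]=\kappa_{ab}\,w_b.
\end{equation}
Here $\kappa_{ab}=1$, except that $\kappa_{n-1,n+1}=p_{n-1,n}$ in case $D_n$, because there $x_{n-1}x_n=p_{n-1,n}x_nx_{n-1}$. Since $\beta(x_0,x_i)=q^{-(\mu_0,\alpha_i)}$ and $\deg w_a=\deg x_0+\mu_0-\mu_a$, we also have
\begin{equation}\label{beta}
\beta(w_a,x_i)=q^{-(\mu_a,\alpha_i)},\qquad 1\le i\le n.
\end{equation}

\begin{lemma}\label{chain}
Let $y_1,\dots,y_r$ be generators of $A$ that form, in this order, a subdiagram of type $A_r$ with $p(y_i,y_i)=q$. Suppose that $z\in\widehat H$ is killed by $y_1^2$ and by $y_2,\dots,y_r$. Then $z_i=z\act y_1\cdots y_i$, $0\le i\le r$, is killed by every $y_j$ with $j\ne i+1$.
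\end{lemma}

\begin{proof}
We use induction on $i$. The cases $i=0$ and $i=j=1$ are the hypotheses. If $|i-j|\ge2$, then $z_i\act y_j$ is a multiple of $z_{i-1}\act y_jy_i=0$.

It remains to consider $i\ge2$ and $j\in\{i-1,i\}$. By induction, $z_{i-2}$ is killed by $y_i$ and by $y_{i-1}^2$. Apply \eqref{S2} to $z_{i-2}$. With $(x,y)=(y_i,y_{i-1})$ only the first term survives, so $z_i\act y_i=0$. With $(x,y)=(y_{i-1},y_i)$ only the second survives, so $(1+q)z_i\act y_{i-1}=0$.
\end{proof}

Call a pair $(b,x)$, consisting of a vertex and a generator of $A$, \emph{admissible} unless we are in case $C_n$ with $x=x_n$ and $b\ge n$. If an $x$-arrow starts at $b$, then $(b,x)$ is admissible.

\begin{lemma}\label{van}
If $(b,x)$ is admissible and no $x$-arrow starts at $b$, then $[w_b,x]=0$.
\end{lemma}

\begin{proof}
By the Serre relations of $\widehat H$, the element $w_0$ is killed by $x_1^2$ and $x_2,\dots,x_n$.

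\emph{Case $C_n$.} Lemma \ref{chain} for $w_0$ and $(x_1,\dots,x_{n-1})$ covers $b<n$, $x\neq x_n$. Since $x_n$ commutes up to scalars with $x_1,\dots,x_{n-2}$, it kills $w_0,\dots,w_{n-2}$. For the same reason $x_1,\dots,x_{n-2}$ kill $w_n=w_{n-1}\act x_n$. Next, $w_{n-2}$ is killed by $x_n$ and $x_{n-1}^2$, so applying \eqref{S3} to it gives $(1+q+q^2)w_n\act x_{n-1}^2=0$. Now Lemma \ref{chain} for $w_n$ and $(x_{n-1},\dots,x_1)$ covers $b\ge n$.

\emph{Case $D_n$.} Lemma \ref{chain} for $w_0$ and the two chains $(x_1,\dots,x_{n-2},x_{n-1})$ and $(x_1,\dots,x_{n-2},x_n)$ covers $b\le n$. The element $w_n\act x_{n-1}^2$ is a multiple of $w_{n-2}\act x_{n-1}^2x_n=0$, and symmetrically $w_{n-1}\act x_n^2=0$. So the lemma applies to $w_n$ and $(x_{n-1},x_{n-2},\dots,x_1)$, and also to $w_{n-1}$ and $(x_n,x_{n-2},\dots,x_1)$. By \eqref{arr}, in both applications $z_i$ equals $w_{n+i}$ up to a nonzero scalar for $i\geq 1$. Together they cover $b>n$.
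\end{proof}

\section{The coefficient matrix}

\begin{proposition}\label{mat}
The $w_a$ are linearly independent, and
\begin{equation}\label{exp}
\Delta(w_b)=w_b\otimes1+\sum_a h_a\ell_{ab}\otimes w_a,
\end{equation}
where $\ell_{ab}\in A$ is homogeneous of degree $\mu_a-\mu_b$ and $\ell_{bb}=1$. For every admissible pair $(b,x)$ and every vertex $a$,
\begin{equation}\label{rec}
\kappa_{bb'}\ell_{ab'}=\ell_{ab}x-\beta(w_a,x)p(\ell_{ab},x)\,x\ell_{ab}
+\kappa_{a'a}\,p(\ell_{a'b},x)\,\ell_{a'b}.
\end{equation}
Here $b\xrightarrow{x}b'$ and $a'\xrightarrow{x}a$, and a term is read as zero if its arrow does not exist.
\end{proposition}

The degree forces $\ell_{ab}=0$ unless $\mu_a-\mu_b$ is a sum of simple roots. In particular, $\ell_{ab}=0$ for $a>b$, and $\ell_{n-1,n}=0$ in case $D_n$.

\begin{proof}
Suppose that $w_b\neq0$ and that $\Delta(w_b)$ has the stated form, as is true for $b=0$. Let $(b,x)$ be admissible. Then so is $(a,x)$ for all $a\le b$, and therefore the brackets $[w_a,x]$ are given by \eqref{arr} and Lemma \ref{van}. Let $R_a$ denote the right-hand side of \eqref{rec}. Lemma \ref{del} yields
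\begin{equation}\label{step}
\Delta([w_b,x])=[w_b,x]\otimes1+\sum_a h_aR_a\otimes w_a,
\end{equation}
because
\[
p(w_b,x)\,xh_a=\beta(w_a,x)p(\ell_{ab},x)\,h_ax,\qquad
h_{a'}\ell_{a'b}\,g_x=p(\ell_{a'b},x)\,h_a\ell_{a'b}.
\]

If there is an arrow $b\xrightarrow{x}b'$, then \eqref{step} gives the stated form for $\Delta(w_{b'})$, since $R_{b'}=\kappa_{bb'}$. Moreover, by \eqref{wt} and \eqref{beta},
\begin{equation}\label{one}
R_b=(1-p(x,x)^{-1})\,x,
\end{equation}
which is nonzero as $q^2\ne1$. The right tensor factors in \eqref{step} lie in distinct degrees, so $w_{b'}\neq0$.

By induction, \eqref{exp} holds for all $b$ and all $w_b$ are nonzero. Having distinct degrees, they are linearly independent. Finally, $[w_b,x]$ equals $\kappa_{bb'}w_{b'}$ or $0$, so comparing \eqref{step} with \eqref{exp} gives \eqref{rec}.
\end{proof}

\begin{proposition}\label{mult}
For $a\le b$ we have
\[
\Delta(\ell_{ab})=\sum_{c=a}^{b}h_a^{-1}h_c\,\ell_{cb}\otimes\ell_{ac}.
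\]
\end{proposition}

\begin{proof}
Compare the coefficients of $w_a$ in the third tensor factor of $(\Delta\otimes\mathrm{id})\Delta(w_b)$ and $(\mathrm{id}\otimes\Delta)\Delta(w_b)$. This gives $\Delta(h_a\ell_{ab})=\sum_c h_c\ell_{cb}\otimes h_a\ell_{ac}$. Multiply on the left by $h_a^{-1}\otimes h_a^{-1}$.
\end{proof}

\begin{lemma}\label{rules}
The following rules hold.
\begin{enumerate}
\item[(i)] If $a\xrightarrow{x}b$, then $\kappa_{ab}\ell_{ab}=(1-p(x,x)^{-1})x$.
\item[(ii)] If $b\xrightarrow{x}b'$, then $\kappa_{bb'}\ell_{ab'}$ equals $[\ell_{ab},x]$ when $(\mu_a,\deg x)=0$, and $[\![\ell_{ab},x]\!]$ when $(\mu_a,\deg x)=1$.
\item[(iii)] If $a'\xrightarrow{x}a$, the pair $(b,x)$ is admissible, and $(\mu_b,\deg x)=0$, then $\kappa_{a'a}\ell_{a'b}=[x,\ell_{ab}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (i) is \eqref{one}. In (ii), the last term of \eqref{rec} is absent by \eqref{wt}, and $\beta(w_a,x)$ is $1$ or $q^{-1}$ respectively.

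In (iii), the left-hand side of \eqref{rec} is absent. We have $\beta(w_a,x)=p(x,x)$ and $\beta(w_b,x)=1$, so $\beta(\ell_{ab},x)=p(x,x)^{-1}$. Hence both $\beta(w_a,x)p(\ell_{ab},x)$ and $p(\ell_{a'b},x)$ equal $p(x,x)p(\ell_{ab},x)=p(x,\ell_{ab})^{-1}$. Multiplying \eqref{rec} by $p(x,\ell_{ab})$ gives the rule.
\end{proof}

\section{Coproduct formula for $U_q^+(\mathfrak{sp}_{2n})$ and $U_q^+(\mathfrak{so}_{2n})$}

Put $t_{km}=1$ for $1\le k\le m<2n$, with these exceptions:
\[
t_{nn}=1+q^{-1}\ \text{ in case }C_n;\qquad
t_{nn}=0,\quad t_{nm}=p_{n,n-1}\ (m>n)\ \text{ in case }D_n.
\]

\begin{proposition}\label{ident}
For $1\le k\le m<2n$ we have $\ell_{k-1,m}=(1-q^{-1})\,t_{km}\,u[k,m]$.
\end{proposition}

\begin{proof}
For $k=m=n$ in case $D_n$ both sides vanish. Otherwise we use induction on the length of the path from $k-1$ to $m$ chosen in Definition \ref{def}. For a single arrow the claim is rule (i); note that $p_{n-1,n}^{-1}=p_{n,n-1}$ in case $D_n$. Let the path have at least two arrows, so that $k<m$.

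a) Let $m\le\phi(k)$. Then $k<n$ and $\mu_{k-1}=\varepsilon_k$. The last arrow is $b\xrightarrow{x_m}m$ with $\kappa_{bm}=1$, and $\deg x_m=\alpha_j$, where $j=\min(m,\phi(m))\ge k$. If $m=\phi(k)$, then $j=k$ and $(\varepsilon_k,\alpha_j)=1$. If $m<\phi(k)$, then $j>k$ and $(\varepsilon_k,\alpha_j)=0$; the only possible exception, $(k,m)=(n-1,n)$ in case $D_n$, is a single arrow. By rule (ii), $\ell_{k-1,m}$ equals $[\![\ell_{k-1,b},x_m]\!]$ or $[\ell_{k-1,b},x_m]$ respectively. This is exactly how $u[k,m]$ is obtained from $u[k,b]$.

b) Let $m>\phi(k)$. Then $m>n$ and $\mu_m=-\varepsilon_{\phi(m)}$. The first arrow is $k-1\xrightarrow{x_j}a$, where $n\geq j\ge\min(k,\phi(k))>\phi(m)$. Hence $(\mu_m,\alpha_j)=0$; the only possible exception, $(k,m)=(n,n+1)$ in case $D_n$, is again a single arrow. Unless $k=n$ in case $C_n$, the pair $(m,x_j)$ is admissible, and rule (iii) gives
\begin{equation}\label{left}
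\kappa_{k-1,a}\,\ell_{k-1,m}=[x_j,\ell_{am}].
\end{equation}
By Definition \ref{def}, $u[k,m]=[x_j,u[a+1,m]]$. Also $\kappa_{k-1,a}^{-1}=t_{km}$, and $t_{a+1,m}=1$ because $m>n$ and, in case $D_n$, $a\ne n-1$. So \eqref{left} completes the inductive step.

c) It remains to prove \eqref{left} for $k=n$ in case $C_n$, that is, $\ell_{n-1,m}=[x_n,\ell_{nm}]$ for $m>n$. Put $x=x_{n-1}$ and $p=p_{n,n-1}$. Rules (i) and (ii) give
\[
\ell_{n-1,n}=(1-q^{-2})x_n,\quad \ell_{n,n+1}=(1-q^{-1})x,\quad \ell_{n-2,n}=(1-q^{-1})[x,x_n].
\]
Since $p_{n-1,n}\,p=q^{-2}$, formula \eqref{rec} with $(a,b)=(n-1,n)$ reads
\begin{align*}
\ell_{n-1,n+1}&=(1-q^{-2})(x_nx-qp\,xx_n)+(1-q^{-1})(qp\,xx_n-q^{-1}x_nx)\\
&=(1-q^{-1})(x_nx-p\,xx_n)=[x_n,\ell_{n,n+1}].
\end{align*}
For $m>n+1$ we have $[x_n,x_m]=0$, and $\deg x_m$ is orthogonal to $\mu_{n-1}$ and $\mu_n$. By rule (ii), induction on $m$, and \eqref{jac},
\[
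\ell_{n-1,m}=[[x_n,\ell_{n,m-1}],x_m]=[x_n,[\ell_{n,m-1},x_m]]=[x_n,\ell_{nm}].\qedhere
\]
\end{proof}

\begin{theorem}[Kharchenko]\label{thm}
Let $q\ne-1$, and in case $C_n$ let $q^3\ne1$. Then \eqref{main} holds in $U_q^+(\mathfrak g)$ for all $1\le k\le m<2n$, where $\tau_i=1$ with the following exceptions.
\begin{enumerate}
\item[$C_n$:] $\tau_{n-1}=1+q^{-1}$ if $m=n$, and $\tau_n=1+q^{-1}$ if $k=n$.
\item[$D_n$:] $\tau_{n-1}=0$ if $m=n$, $\tau_{n-1}=p_{n,n-1}$ if $m>n$, and $\tau_n=0$ if $k=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=m$ the formula is the coproduct of a generator. Let $k<m$ and $q\ne1$. Apply Proposition \ref{mult} with $(a,b)=(k-1,m)$, substitute Proposition \ref{ident}, and divide by $(1-q^{-1})t_{km}\neq0$. Since $h_{k-1}^{-1}h_i=g_{ki}$ whenever $t_{ki}\ne0$, we obtain \eqref{main} with
\[
\tau_i=\frac{t_{ki}\,t_{i+1,m}}{t_{km}}.
\]
These are the listed values.

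If $q=1$, then $\beta=1$ identically, so $[\![u,x]\!]=[u,x]$ and $[x,u]=-p(x,u)[u,x]$. By Lemma \ref{del}, the property $\Delta(u)=u\otimes1+g_u\otimes u$ passes from $u$ to $[u,x]$. Hence it holds for every $u[k,m]$, and this is \eqref{main} for $q=1$.
\end{proof}

\noindent{\bf Remark 1.} The proof takes place in the algebra defined by the Serre relations. So \eqref{main} passes to every Hopf quotient, in particular to the Frobenius--Lusztig kernel when $q$ is a root of unity.

\smallskip
\noindent{\bf Remark 2.} The notion of admissibility and step c) are there to include $q^2=-1$ in case $C_n$. Deducing $[w_{n+1},x_n]=0$ from the Serre relation that is quadratic in $x_n$ would require division by $1+q^2$. Our proof never uses that relation.

\smallskip
\noindent{\bf Remark 3.} In case $D_n$ the element $u[n,n]$ enters the coproducts of the other $u[k,m]$ only with coefficient zero. The theorem is therefore unaffected if one puts $u[n,n]=0$, as in \cite[Remark 3]{Kh}.

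\end{document}
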